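\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ov}{\overline}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\bff}{{\bf f}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\la}{\lambda}

\begin{document}
\title[Crystal bases of Kac modules]
{A short proof of the existence and uniqueness of crystal bases of $q$-deformed Kac modules}
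\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon proved that every $q$-deformed Kac module over $U_q(\gl(m|n))$ has a crystal base, unique up to a scalar. We give a short proof which needs neither a PBW basis nor tableaux. An induction on the number of columns shows that a certain crystal built from binary matrices is connected, and both existence and uniqueness are deduced from this fact. We also reprove Kwon's compatibility theorem for polynomial representations.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Crystal bases were introduced by Kashiwara \cite{Kash0,Kash1} for integrable modules over quantum groups. Over the quantum superalgebra $U_q(\gl(m|n))$ complete reducibility fails, and crystal bases have been constructed for particular families of modules. Benkart, Kang and Kashiwara \cite{BKK} treated the irreducible polynomial representations $V(\la)$. Kwon \cite{Kw} then proved that each $q$-deformed Kac module $K(\la)$ has a unique crystal base, and that this base projects onto the one in \cite{BKK} when $\la$ is a polynomial highest weight.

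The proof in \cite{Kw} has three parts. Existence rests on Yamane's PBW basis \cite{Ya} and on the commutation relations among the root vectors. Uniqueness comes from the connectedness of the crystal. This is delicate, since an element killed by all $\te_k$ need not have weight $\la$. To prove it, Kwon converts the crystal into triples of tableaux by a skew dual RSK correspondence, shows that this map respects all the crystal operators, and adapts the proof of \cite[Theorem 4.8]{BKK}. Compatibility is proved first for a large shift of $\la$, using a factorization of hook Schur functions, and is carried back to $\la$ by column insertion.

Clark \cite{Cl} related these crystals to canonical bases when $n=1$. Jang, Kwon and Uruno used them to construct a crystal base of the negative half of $U_q(\gl(m|n))$ \cite{JKU1}, and obtained an orthosymplectic analogue, again from a PBW basis \cite{JKU2}. We know of no other proof of Kwon's theorem for general $m$ and $n$.

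\subsection{Main results}
We reprove the existence, connectedness, uniqueness and compatibility theorems of \cite{Kw} in full generality (Theorems \ref{existence}, \ref{connectedness}, \ref{uniqueness} and \ref{compatibility}). There are three simplifications.

First, connectedness is proved directly on triples $(A,b_+,b_-)$, where $A$ is a binary $m\times n$ matrix and $b_+$, $b_-$ lie in arbitrary crystals for $\gl(m)$, $\gl(n)$. In this generality the last column of $A$ can be absorbed into $b_+$. By induction the other columns may then be changed at will, and two choices for them, all ones and all zeros, finish the proof.

Second, connectedness is proved before existence, and it replaces the PBW theorem. We map a model space, which has an evident crystal base, to $K(\la)$. Two relations among odd root vectors suffice to show that this map commutes with the Kashiwara operators. It is surjective because its image is stable under all $f_k$, and injective because the crystal is connected.

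Third, compatibility is read off from one homomorphism $K(\la)\rightarrow V(\la)\otimes K(0)$, which commutes with the Kashiwara operators even before $q$ is set to $0$.

The lattice and basis are those of \cite{Kw}, as is the idea of factoring monomials by rows and by columns under the adjoint action. Lemma \ref{rigidity} and the deduction of uniqueness follow \cite[Lemma 2.7]{BKK}. Induction on the rank is a familiar approach to connectedness, and our argument should be compared with the one for tableaux in \cite[Section 4.3]{BKK}. The operator \eqref{E on W} is an odd version of the comodule structure on Kashiwara's $q$-boson algebra \cite[Section 3.4]{Kash1}, which is used for even roots in \cite{JKU1}.

For existence, connectedness and uniqueness we quote only standard results on $U_q(\gl_r)$ and the triangular decomposition of $U_q(\gl(m|n))$. The latter serves only to set up $K(\la)$ and $\te_0$. The main theorem of \cite{BKK} is used for compatibility alone, where it is needed for the statement.

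Sections \ref{algebra} and \ref{crystal} collect what we need on the algebra and on crystal bases. Section \ref{Kac} constructs the model and contains the main theorems. Connectedness is established in Section \ref{combinatorics} and compatibility in Section \ref{polynomial}.

\section{The quantum superalgebra and its Kac modules}\label{algebra}

\subsection{Root data}
Fix $m,n\geq 1$. Let $P$ be the lattice with orthogonal basis $\epsilon_{\ov m},\ldots,\epsilon_{\ov 1},\epsilon_1,\ldots,\epsilon_n$, where $(\epsilon_{\ov i}|\epsilon_{\ov i})=1$ and $(\epsilon_j|\epsilon_j)=-1$. We write $\mu=\mu_++\mu_-$ for the decomposition of $\mu\in P$ into its barred and unbarred parts. The parity $|\mu|$ is the sum of the coordinates of $\mu_-$ modulo $2$. Put
\begin{gather*}
I_{m|0}=\{\ov 1,\ldots,\ov{m-1}\},\qquad I_{0|n}=\{1,\ldots,n-1\},\qquad I=I_{m|0}\sqcup\{0\}\sqcup I_{0|n},\\
\alpha_{\ov i}=\epsilon_{\ov{i+1}}-\epsilon_{\ov i},\qquad
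\alpha_0=\epsilon_{\ov 1}-\epsilon_1,\qquad
\alpha_j=\epsilon_j-\epsilon_{j+1}.
\end{gather*}
Let $d_k=-1$ for $k\in I_{0|n}$ and $d_k=1$ otherwise. Define $h_k\in P^\vee={\rm Hom}(P,\Z)$ by $\langle h_k,\mu\rangle=d_k(\alpha_k|\mu)$, and let $P^+$ consist of the $\la\in P$ with $\langle h_k,\la\rangle\geq 0$ for all $k\neq 0$.

\subsection{The algebra $U_q(\gl(m|n))$}
The $\Q(q)$-superalgebra $U=U_q(\gl(m|n))$ has generators $e_k,f_k$ $(k\in I)$ and $q^h$ $(h\in P^\vee)$, of which only $e_0,f_0$ are odd. With $q_k=q^{d_k}$ and $t_k=q^{d_kh_k}$, the relations are
\begin{gather*}
q^0=1,\quad q^hq^{h'}=q^{h+h'},\quad
q^he_kq^{-h}=q^{\langle h,\alpha_k\rangle}e_k,\quad
q^hf_kq^{-h}=q^{-\langle h,\alpha_k\rangle}f_k,\\
e_kf_l-(-1)^{|\alpha_k||\alpha_l|}f_le_k=\delta_{kl}\frac{t_k-t_k^{-1}}{q_k-q_k^{-1}},
\end{gather*}
together with the following ones for $x=e,f$:
\begin{equation}\label{Serre}
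\begin{aligned}
&x_kx_l=(-1)^{|\alpha_k||\alpha_l|}x_lx_k &&\text{if $(\alpha_k|\alpha_l)=0$},\\
&x_k^2x_l-(q+q^{-1})x_kx_lx_k+x_lx_k^2=0 &&\text{if $k\neq 0$, $(\alpha_k|\alpha_l)=\pm1$},
\end{aligned}
\end{equation}
and, when $m,n\geq 2$,
\begin{equation}\label{quartic}
x_0x_{\ov 1}x_0x_1+x_{\ov 1}x_0x_1x_0+x_0x_1x_0x_{\ov 1}+x_1x_0x_{\ov 1}x_0=(q+q^{-1})x_0x_{\ov 1}x_1x_0.
\end{equation}
In particular $f_0^2=0$. Tensor products are formed with the coproduct
\begin{equation*}
\Delta(q^h)=q^h\otimes q^h,\quad
\Delta(e_k)=e_k\otimes t_k^{-1}+1\otimes e_k,\quad
\Delta(f_k)=f_k\otimes 1+t_k\otimes f_k.
\end{equation*}
All modules are direct sums of weight spaces $M_\mu$ $(\mu\in P)$, and $M_\mu$ has parity $|\mu|$. If $U^-$, $U^0$, $U^+$ are generated by the $f_k$, the $q^h$, the $e_k$ respectively, then multiplication gives a linear isomorphism \cite[Theorem 10.5.1]{Ya}
\begin{equation}\label{triangular}
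U^-\otimes U^0\otimes U^+\cong U.
\end{equation}

For $k\neq 0$, let $U_k$ be generated by $e_k$, $f_k$ and $U^0$, and let $U_{m,n}$ be generated by all these $U_k$. This is an ordinary quantum group of type $\gl_m\oplus\gl_n$. Its irreducible module of highest weight $\la\in P^+$ factors as $V_{m,n}(\la)=V_{m|0}(\la_+)\otimes V_{0|n}(\la_-)$. It is presented by a highest weight vector $v$ and the relations $f_k^{\langle h_k,\la\rangle+1}v=0$ for $k\neq 0$ \cite[Chapter 5]{Ja}.

\subsection{Odd root vectors}
The Hopf algebra $U_{m,n}$ acts on $U$ by the adjoint action:
\begin{equation*}
q^h\cdot u=q^huq^{-h},\qquad e_k\cdot u=(e_ku-ue_k)t_k,\qquad f_k\cdot u=f_ku-t_kut_k^{-1}f_k.
\end{equation*}
As for any adjoint action, the product maps
\begin{equation}\label{product maps}
U\otimes U\longrightarrow U,\qquad U\otimes M\longrightarrow M\quad(\text{$M$ a $U$-module})
\end{equation}
are $U_{m,n}$-linear.

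For $k\neq 0$ we have $e_k\cdot f_0=0$, and \eqref{Serre} says that $f_k^{\langle h_k,-\alpha_0\rangle+1}\cdot f_0=0$. So there is a homomorphism $V_{m,n}(-\alpha_0)\rightarrow U$ sending a highest weight vector to $f_0$. Its source is the dual natural representation for $\gl_m$ tensored with the natural representation for $\gl_n$. The standard basis therefore maps to elements $\bff_{ij}\in U^-$ of weight $-\epsilon_{\ov i}+\epsilon_j$ $(1\leq i\leq m,\ 1\leq j\leq n)$ such that $\bff_{11}=f_0$ and
\begin{equation}\label{action}
f_{\ov i}\cdot\bff_{ij}=\bff_{i+1,j},\quad
e_{\ov i}\cdot\bff_{i+1,j}=\bff_{ij},\quad
f_j\cdot\bff_{ij}=\bff_{i,j+1},\quad
e_j\cdot\bff_{i,j+1}=\bff_{ij}.
\end{equation}
All other $e_k\cdot\bff_{ij}$ and $f_k\cdot\bff_{ij}$ with $k\neq 0$ vanish.

\begin{lem}\label{relations}
We have $\bff_{ij}^2=0$ for all $i,j$, and $\bff_{ij}\bff_{rs}=-\bff_{rs}\bff_{ij}$ whenever $i>r$ and $j<s$.
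\end{lem}
\pf By \eqref{product maps} and \eqref{action},
\begin{equation*}
f_{\ov i}^2\cdot\bff_{ij}^2=(q+q^{-1})\bff_{i+1,j}^2,\qquad
f_j^2\cdot\bff_{ij}^2=(q+q^{-1})\bff_{i,j+1}^2.
\end{equation*}
So the first assertion follows from $f_0^2=0$.

For the second we may assume $m,n\geq 2$. Since $\bff_{21}=f_{\ov 1}f_0-qf_0f_{\ov 1}$ and $\bff_{12}=f_1f_0-q^{-1}f_0f_1$, we have
\begin{equation*}
\begin{split}
\bff_{21}\bff_{12}&=f_{\ov 1}f_0f_1f_0+f_0f_{\ov 1}f_0f_1-qf_0f_{\ov 1}f_1f_0,\\
\bff_{12}\bff_{21}&=f_1f_0f_{\ov 1}f_0+f_0f_1f_0f_{\ov 1}-q^{-1}f_0f_{\ov 1}f_1f_0.
\end{split}
\end{equation*}
The sum is $0$ by \eqref{quartic}. Now suppose that the relation holds for $(i,j,r,s)$, and that raising one of these indices by $1$ preserves the inequalities $i>r$ and $j<s$. Let $k\in\{\ov i,j,\ov r,s\}$ correspond to that index. The factor not carrying that index is killed by $f_k$ and fixed by $t_k$, so applying $f_k$ gives the relation with the index raised. Every case is reached from $(2,1,1,2)$ by raising first $i,s$ and then $r,j$. \qed

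\subsection{Kac modules}
Let $U_{\mathfrak p}$ be generated by $U_{m,n}$ and $e_0$. For $\la\in P^+$, let $e_0$ act by zero on $V_{m,n}(\la)$. The {\it Kac module} is $K(\la)=U\otimes_{U_{\mathfrak p}}V_{m,n}(\la)$. If $U^-_{m,n}$ is generated by the $f_k$ with $k\neq 0$, then $U_{\mathfrak p}=U^-_{m,n}U^0U^+$, and \eqref{triangular} gives
\begin{equation}\label{K over U-}
K(\la)=U^-\otimes_{U^-_{m,n}}V_{m,n}(\la).
\end{equation}
This space is graded by the number of factors $f_0$, and we identify $V_{m,n}(\la)$ with the part of degree $0$. A highest weight vector $1_\la$ of $V_{m,n}(\la)$ thus satisfies $1_\la\neq 0$ and $K(\la)=U^-1_\la$. We write $\pi_\la:K(\la)\rightarrow V(\la)$ for the projection onto the irreducible quotient, and $v_\la=\pi_\la(1_\la)$.

\section{Preliminaries on crystal bases}\label{crystal}

\subsection{Crystal bases and connectedness}
Let $\A\subset\Q(q)$ be the local ring at $q=0$. Let $J\subset I$, and let $M$ be a finite dimensional $P$-graded $\Q(q)$-space with linear operators $\te_k$, $\tf_k$ of degrees $\alpha_k$, $-\alpha_k$ for $k\in J$. The symbol $\tx_k$ stands for either of them, and a {\it word} is a product of such operators.

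\begin{df}\label{crystal base}{\rm
A {\it crystal base} of $M$ is a pair $(L,B)$ such that
\begin{itemize}
\item[(1)] $L=\bigoplus_\mu L_\mu$ is a graded $\A$-lattice of $M$, stable under all $\tx_k$,
\item[(2)] $B=B^\bullet\cup(-B^\bullet)$ for a homogeneous $\Q$-basis $B^\bullet$ of $L/qL$,
\item[(3)] $B\cup\{0\}$ is stable under all $\tx_k$,
\item[(4)] $\tf_kb=b'$ is equivalent to $\te_kb'=b$, for $b,b'\in B$.
\end{itemize}
Its {\it crystal} is the graph on $B/\{\pm1\}$ with an arrow of color $k$ from $b$ to $\tf_kb$ whenever $\tf_kb\neq 0$.}
\end{df}

We write $\varepsilon_k(b)$ and $\varphi_k(b)$ for the largest $r$ with $\te_k^rb\neq 0$ and $\tf_k^rb\neq 0$, respectively. A vector of $L$ and its class in $L/qL$ often share a symbol.

\begin{lem}\label{rigidity}
Let $(L,B)$ be a crystal base with connected crystal. Suppose that $L_\la=\A v$ and that the class of $v$ lies in $B$.
\begin{itemize}
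\item[(1)] The vectors $\pm wv$, where $w$ runs over the words, span $L$ over $\A$, and their nonzero classes form $B$.
\item[(2)] For every $u\in L_\mu\setminus qL$ there is a word $w$ with $\A\,wu=L_\la$.
\end{itemize}
\end{lem}
\pf Part (1) follows from connectedness and Nakayama's lemma. For (2), choose $b\in B$ occurring in the class of $u$, and a word $w$ with $wb=\pm v$. The word $w$ sends the elements of $B$ of weight $\mu$ into $\{\pm v,0\}$. By Definition \ref{crystal base}(4) it is injective on those which it does not kill, so it kills all of them except $\pm b$. Hence $wu\in L_\la\setminus qL$. \qed

\subsection{Even simple roots}
Let $k\neq 0$ and let $M$ be a finite dimensional $U_k$-module. For $u\in M_\mu$, put $a=\langle h_k,\mu\rangle$. There is a unique expansion $u=\sum_{r\geq\max(0,-a)}f_k^{(r)}u_r$ with $u_r\in M_{\mu+r\alpha_k}$ and $e_ku_r=0$, where $f_k^{(r)}$ is the usual divided power and $f_k^{(-1)}=0$. As in \cite{BKK,Kw}, set
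\begin{equation*}
\begin{aligned}
\te_ku&=\sum_r f_k^{(r-1)}u_r, & \tf_ku&=\sum_r f_k^{(r+1)}u_r &&(k\in I_{m|0}),\\
\te_ku&=q^{-a-1}\sum_r f_k^{(r-1)}u_r, & \tf_ku&=q^{a-1}\sum_r f_k^{(r+1)}u_r &&(k\in I_{0|n}).
\end{aligned}
\end{equation*}
These are the lower and the upper Kashiwara operators. They commute with $U_k$-linear maps, and in a crystal base one has $\varphi_k(b)-\varepsilon_k(b)=\langle h_k,{\rm wt}(b)\rangle$. We use the following classical results; see \cite[Proposition 2.8]{BKK} and its proof for (2) in the present conventions.

\begin{thm}[\cite{Kash0,Kash1}]\label{Kashiwara}
{\rm (1)} For $\la\in P^+$, the modules $V_{m|0}(\la_+)$ and $V_{0|n}(\la_-)$ have crystal bases $(\sL^{\la_+},\sB^{\la_+})$ and $(\sL^{\la_-},\sB^{\la_-})$, for $J=I_{m|0}$ and $J=I_{0|n}$ respectively. Both crystals are connected.

{\rm (2)} Let $k\neq 0$. If $(L_1,B_1)$ and $(L_2,B_2)$ are crystal bases of finite dimensional $U_k$-modules, then $(L_1\otimes L_2,B_1\otimes B_2)$ is a crystal base of their tensor product. On $b_1\otimes b_2$ each operator acts on one factor, as follows.
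\begin{itemize}
\item[(a)] For $k\in I_{m|0}$, $\te_k$ acts on $b_1$ if $\varphi_k(b_1)\geq\varepsilon_k(b_2)$, and $\tf_k$ acts on $b_1$ if $\varphi_k(b_1)>\varepsilon_k(b_2)$. Otherwise they act on $b_2$.
\item[(b)] For $k\in I_{0|n}$, $\te_k$ acts on $b_2$ if $\varphi_k(b_2)\geq\varepsilon_k(b_1)$, and $\tf_k$ acts on $b_2$ if $\varphi_k(b_2)>\varepsilon_k(b_1)$. Otherwise they act on $b_1$.
\end{itemize}
\end{thm}

The signs in Definition \ref{crystal base} cause no trouble in (2). The $k$-strings of $B_1$ and $B_2$ come in opposite pairs, and keeping one string from each pair gives bases in Kashiwara's sense.

\subsection{Polynomial representations}
Let $\widetilde P^+$ be the set of $\la\in P^+$ for which $V(\la)$ occurs in a tensor power of the natural representation of $U$. On such a module the odd Kashiwara operators are $\te_0=q^{-1}t_0e_0$ and $\tf_0=f_0$. The next result is used only for Theorem \ref{compatibility}.

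\begin{thm}[{\cite[Section 2.3, Theorems 4.8 and 5.1]{BKK}}]\label{BKK}
Let $\la\in\widetilde P^+$.
\begin{itemize}
\item[(1)] Each weight $\mu$ of $V(\la)$ satisfies $\langle h_0,\mu\rangle\geq 0$. If equality holds, then $e_0$ and $f_0$ kill $V(\la)_\mu$.
\item[(2)] $V(\la)$ has a crystal base $(\sL(\la),\sB(\la))$ with $\sL(\la)_\la=\A v_\la$ and $v_\la\in\sB(\la)$. Its crystal is connected.
\end{itemize}
\end{thm}

\section{Crystal bases of Kac modules}\label{Kac}
Fix $\la\in P^+$.

\subsection{A model for $K(\la)$}\label{model}
Let $\M_p$ be the set of $m\times p$ matrices with entries in $\{0,1\}$, and let $O$ denote a zero matrix. We give matrices, rows and columns a weight by letting an entry $1$ in position $(i,j)$ contribute $-\epsilon_{\ov i}+\epsilon_j$.

Let $C_j$ be the $\Q(q)$-space whose basis is the set $\{0,1\}^m$ of possible $j$th columns. Let $f_{\ov i}$ change the entries $(1,0)$ in places $i,i+1$ to $(0,1)$, let $e_{\ov i}$ do the reverse, and let each kill the basis vectors to which its rule does not apply. For every $k\in I_{m|0}$, this makes $C_j$ a direct sum of $U_k$-modules of dimension at most $2$. So $\te_k=e_k$ and $\tf_k=f_k$ on $C_j$, and the given basis defines a crystal base. In the same way, the space $R_i$ with basis the possible $i$th rows is a $U_k$-module with a crystal base for every $k\in I_{0|n}$. Here $f_j$ changes $(1,0)$ in places $j,j+1$ to $(0,1)$.

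Let $A=(a_{ij})\in\M_n$ have columns $c_1,\ldots,c_n$ and rows $r_1,\ldots,r_m$. Put ${\rm sgn}(A)=(-1)^d$, where $d=\sum_{i>r,\,j<s}a_{ij}a_{rs}$. We identify the space $F=\bigoplus_{A\in\M_n}\Q(q)u_A$ with two tensor products:
\begin{align}
F&\cong C_1\otimes\cdots\otimes C_n, & u_A&\longmapsto c_1\otimes\cdots\otimes c_n,\label{columns}\\
F&\cong R_1\otimes\cdots\otimes R_m, & u_A&\longmapsto{\rm sgn}(A)\,r_1\otimes\cdots\otimes r_m.\label{rows}
\end{align}
Using \eqref{columns} for $k\in I_{m|0}$ and \eqref{rows} for $k\in I_{0|n}$, we make
\begin{equation*}
N(\la)=F\otimes V_{m,n}(\la)
\end{equation*}
a $U_k$-module for each $k\neq 0$. No relation between the actions for different $k$ will be needed. We let $\tf_0$ act on $u_A\otimes v$ by changing $a_{11}$ from $0$ to $1$, and $\te_0$ by changing it from $1$ to $0$. The result is zero if the change is impossible.

Normalize the bases in Theorem \ref{Kashiwara}(1) so that $1_\la$ represents an element of $\sB^{\la_+}\otimes\sB^{\la_-}$, and put
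\begin{equation*}
\sL_N=\bigoplus_{A\in\M_n}\A u_A\otimes\sL^{\la_+}\otimes\sL^{\la_-},\qquad
\sB_N=\{\,\pm u_A\otimes b_+\otimes b_-\mid A\in\M_n,\ b_\pm\in\sB^{\la_\pm}\}.
\end{equation*}

\begin{prop}\label{base of N}
$(\sL_N,\sB_N)$ is a crystal base of $N(\la)$ for $J=I$, and $(\sL_N)_\la=\A(u_O\otimes 1_\la)$.
\end{prop}
\pf The axioms hold for $k\neq 0$ by Theorem \ref{Kashiwara}, and for $k=0$ by definition. The last assertion holds since ${\rm wt}(A)$ is a nonzero sum of negative roots for $A\neq O$. \qed

\subsection{Kashiwara operators on $K(\la)$}
Following \cite[Section 3.3]{Kash1} and \cite{Kw}, let $e'_0$ be the linear map on $U^-$ with $e'_0(f_k)=\delta_{k0}$ and
\begin{equation}\label{Leibniz}
e'_0(uu')=e'_0(u)u'+(-1)^{|\alpha|}q^{(\alpha_0|\alpha)}u\,e'_0(u')\qquad(u\text{ of weight }\alpha).
\end{equation}
To see that it exists, define $e'_0$ on the free algebra on the $f_k$, and define $e''_0$ there by the same rule with $q^{-1}$ in place of $q$. Induction on the length of $u$ gives
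\begin{equation*}
e_0u-(-1)^{|\alpha|}ue_0=\frac{t_0e''_0(u)-t_0^{-1}e'_0(u)}{q-q^{-1}}\quad\text{in }U.
\end{equation*}
By \eqref{triangular}, $e'_0(u)$ vanishes in $U^-$ whenever $u$ does.

The map $e'_0$ is right $U^-_{m,n}$-linear by \eqref{Leibniz}. In view of \eqref{K over U-}, we may define operators on $K(\la)$ by
\begin{equation*}
\te_0(uv)=e'_0(u)v,\qquad\tf_0(uv)=f_0uv\qquad(u\in U^-,\ v\in V_{m,n}(\la)).
\end{equation*}
A {\it crystal base of $K(\la)$} is understood with respect to these two operators and the $\tx_k$ with $k\neq 0$. This agrees with \cite[Definition 4.6]{Kw}.

For $A\in\M_n$, let
\begin{equation}\label{monomial}
\bff_A=\prod_{j=1}^n\big(\bff_{1j}^{a_{1j}}\cdots\bff_{mj}^{a_{mj}}\big)
={\rm sgn}(A)\prod_{i=1}^m\big(\bff_{i1}^{a_{i1}}\cdots\bff_{in}^{a_{in}}\big),
\end{equation}
with indices increasing from left to right. The second equality follows from Lemma \ref{relations}: the pairs of positions ordered differently in the two products are exactly the pairs $(i,j)$, $(r,s)$ with $i>r$ and $j<s$.

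\begin{prop}\label{psi}
The weight preserving linear map
\begin{equation*}
\psi:N(\la)\longrightarrow K(\la),\qquad u_A\otimes v\longmapsto\bff_Av,
\end{equation*}
is surjective and commutes with $\te_k$ and $\tf_k$ for all $k\in I$.
\end{prop}
\pf Let $k=\ov i\in I_{m|0}$. We claim that the map $C_j\rightarrow U$ given by $(a_1,\ldots,a_m)\mapsto\bff_{1j}^{a_1}\cdots\bff_{mj}^{a_m}$ is $U_k$-linear. The factors other than $\bff_{ij}$ and $\bff_{i+1,j}$ are killed by $e_k,f_k$ and fixed by $t_k$. If at most one of these two factors occurs, we apply \eqref{action}. If both occur, we use
\begin{equation*}
e_k\cdot(\bff_{ij}\bff_{i+1,j})=\bff_{ij}^2=0,\qquad
f_k\cdot(\bff_{ij}\bff_{i+1,j})=\bff_{i+1,j}^2=0.
\end{equation*}
This proves the claim. By \eqref{product maps} and \eqref{columns}, $\psi$ is $U_k$-linear. For $k\in I_{0|n}$ the same argument applies to the rows, using \eqref{rows} and the second product in \eqref{monomial}.

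Write $\bff_A=f_0^{a_{11}}\bff_{A^\circ}$, where $A^\circ$ is $A$ with its entry $a_{11}$ replaced by $0$. As $f_0^2=0$, we get $\psi\tf_0=f_0\psi$. The image of $\psi$ is therefore stable under every $f_k$. It contains $1_\la$, so $\psi$ is surjective. In particular $K(\la)$ is finite dimensional, and $\psi$ commutes with $\tx_k$ for $k\neq 0$.

It remains to treat $\te_0$. By \eqref{Leibniz}, the kernel of $e'_0$ is a graded subalgebra containing $f_k$ for $k\neq 0$, so it is stable under the adjoint action of these $f_k$. Again by \eqref{Leibniz}, it contains $f_k\cdot f_0=f_kf_0-q^{-(\alpha_0|\alpha_k)}f_0f_k$. Hence it contains every $\bff_{ij}$ with $(i,j)\neq(1,1)$. Thus $e'_0(\bff_{A^\circ})=0$ and $e'_0(f_0\bff_{A^\circ})=\bff_{A^\circ}$, which says that $\psi\te_0=\te_0\psi$. \qed

\subsection{Main results}
The proofs below use that the crystal of $N(\la)$ is connected. This is Corollary \ref{N connected}, whose proof depends only on Section \ref{model} and Theorem \ref{Kashiwara}. Put $\sL(K(\la))=\psi(\sL_N)$, and let $\sB(K(\la))$ be the image of $\sB_N$ in $\sL(K(\la))/q\sL(K(\la))$.

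\begin{thm}[\textsc{Existence}]\label{existence}
The map $\psi$ is bijective, and it carries $(\sL_N,\sB_N)$ to a crystal base $(\sL(K(\la)),\sB(K(\la)))$ of $K(\la)$.
\end{thm}
\pf If ${\rm Ker}\,\psi\neq 0$, then it contains a weight vector $u\in\sL_N\setminus q\sL_N$. By Lemma \ref{rigidity}(2), some word $w$ sends $u$ to a nonzero multiple of $u_O\otimes 1_\la$. But $\psi(wu)=w\psi(u)=0$, whereas $\psi(u_O\otimes 1_\la)=1_\la\neq 0$. So $\psi$ is injective, and the theorem follows from Propositions \ref{base of N} and \ref{psi}. \qed

\begin{thm}[\textsc{Connectedness}]\label{connectedness}
The graph $\sB(K(\la))/\{\pm1\}$ is connected. The vectors $\pm w1_\la$, where $w$ runs over the words, span $\sL(K(\la))$ over $\A$, and their nonzero classes form $\sB(K(\la))$.
\end{thm}
\pf Transport Corollary \ref{N connected} by $\psi$ and apply Lemma \ref{rigidity}(1). \qed

\begin{thm}[\textsc{Uniqueness}]\label{uniqueness}
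Every crystal base of $K(\la)$ is obtained from $(\sL(K(\la)),\sB(K(\la)))$ by multiplying by an element of $\Q(q)^\times$.
\end{thm}
\pf Write $(L,B)$ for the base just constructed, and let $(L',B')$ be another. Since $\dim K(\la)_\la=1$, we may rescale so that $L'_\la=\A1_\la$ and $1_\la\in B'$. Then $L\subset L'$ by Theorem \ref{connectedness}. If $L\neq L'$, take a weight vector in $L'\setminus L$ and multiply it by the least power of $q$ that brings it into $L$. This gives $u\in L\setminus qL$ with $u\in qL'$. For $w$ as in Lemma \ref{rigidity}(2) we get $1_\la\in\A\,wu\subset qL'$, a contradiction. So $L=L'$. Now $B\subset B'$ by Theorem \ref{connectedness}, and both sets have $2\dim K(\la)$ elements. \qed

\begin{thm}[\textsc{Compatibility}]\label{compatibility}
For $\la\in\widetilde P^+$ the following hold.
\begin{itemize}
\item[(1)] $\pi_\la$ maps $\sL(K(\la))$ onto $\sL(\la)$.
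\item[(2)] Its reduction $\ov\pi_\la$ modulo $q$ maps $\sB(K(\la))\cup\{0\}$ onto $\sB(\la)\cup\{0\}$.
\item[(3)] Let $\sB'=\{\,b\in\sB(K(\la))\mid\ov\pi_\la(b)\neq 0\,\}$. Then $\ov\pi_\la:\sB'\rightarrow\sB(\la)$ is a weight preserving bijection, and $\ov\pi_\la(\tx_kb)=\tx_k\ov\pi_\la(b)$ for all $b\in\sB'$, $k\in I$ and $x=e,f$.
\end{itemize}
\end{thm}

This is proved in Section \ref{polynomial}.

\section{Combinatorics of the crystal}\label{combinatorics}

\subsection{The crystal operators}
Let $X$ be the crystal of any crystal base of a finite dimensional space carrying a $U_k$-action for each $k\in I_{m|0}$. Let $Y$ be the same kind of crystal for $I_{0|n}$. Neither is assumed connected. For $1\leq p\leq n$, we define a graph $\sG_p(X,Y)$ on the triples $(A,b_+,b_-)\in\M_p\times X\times Y$. If $A$ has columns $c_1,\ldots,c_p$ and rows $r_1,\ldots,r_m$, then
\begin{itemize}
\item[$\cdot$] for $k\in I_{m|0}$, $\tx_k$ acts on $c_1\otimes\cdots\otimes c_p\otimes b_+$ by rule (a) of Theorem \ref{Kashiwara},
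\item[$\cdot$] for $1\leq k<p$, $\tx_k$ acts on $r_1\otimes\cdots\otimes r_m\otimes b_-$ by rule (b),
\item[$\cdot$] $\tf_0$ changes $a_{11}$ from $0$ to $1$, and $\te_0$ does the reverse.
\end{itemize}
For $1\leq k<p$ we write $\varepsilon_k(A)=\varepsilon_k(r_1\otimes\cdots\otimes r_m)$. By construction, the crystal of $N(\la)$ is $\sG_n(\sB^{\la_+}/\{\pm1\},\sB^{\la_-}/\{\pm1\})$.

\subsection{Connectedness}

\begin{prop}\label{clearing}
Every $(A,b_+,b_-)\in\sG_p(X,Y)$ is connected to $(O,b_+,b_-)$.
\end{prop}
\pf It suffices to reach some triple $(O,b'_+,b'_-)$. Indeed, each arrow fixes $b_\pm$ or moves it along an arrow of its own crystal, so $b'_\pm$ is connected to $b_\pm$ by arrows of the available colors. On triples with zero matrix the operators $\tx_k$ with $k\neq 0$ act on $X$ or on $Y$ alone, so we can then return to $(O,b_+,b_-)$.

We use induction on $p$, for all $X$ and $Y$ at once. Let $p=1$. Apply operators $\te_k$ as long as possible; this stops because the weight increases and the graph is finite. For the resulting triple, rule (a) shows that the column $c_1$ is killed by all $\te_k$ with $k\in I_{m|0}$, so it has the form $(1,\ldots,1,0,\ldots,0)$. Since $\te_0$ kills the triple, $a_{11}=0$. Hence the column is zero.

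Let $p>1$, and write $A=(A'\,|\,c)$ with last column $c$. Let $X'$ be the tensor product of the crystal of $C_p$ with $X$. If the arrows of color $p-1$ are ignored, then
\begin{equation*}
(A,b_+,b_-)\longmapsto(A',\,c\otimes b_+,\,b_-)
\end{equation*}
identifies $\sG_p(X,Y)$ with $\sG_{p-1}(X',Y)$. So the induction hypothesis gives:
\begin{itemize}
\item[$(*)$] we may replace $A'$ by any matrix in $\M_{p-1}$, keeping $c$, $b_+$ and $b_-$, without leaving the connected component.
\end{itemize}

{\it Step 1.} Use $(*)$ to make every entry of $A'$ equal to $1$. No row of $A$ now has adjacent entries $(0,1)$, so $\varepsilon_k(A)=0$ for $1\leq k<p$. By rule (b), $\tf_k$ acts on $b_-$ whenever $\varphi_k(b_-)>0$, and leaves $A$ unchanged. After finitely many such moves, $\varphi_k(b_-)=0$ for all $1\leq k<p$.

{\it Step 2.} Use $(*)$ to make $A'=O$. If $c\neq 0$, then $\langle h_{p-1},{\rm wt}(A)\rangle<0$, so
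\begin{equation*}
\varepsilon_{p-1}(A)>0=\varphi_{p-1}(b_-).
\end{equation*}
By rule (b), $\te_{p-1}$ moves an entry $1$ out of $c$ and leaves $b_-$ unchanged. We can therefore repeat Step 2 until $c=0$ and $A'=O$. \qed

\begin{cor}\label{N connected}
The crystal of $N(\la)$ is connected.
\end{cor}
\pf By Theorem \ref{Kashiwara}(1), the triples $(O,b_+,b_-)$ lie in one component. Now apply Proposition \ref{clearing}. \qed

\begin{ex}{\rm
Let $(m|n)=(1|2)$ and $\la=\epsilon_1$. Then $X$ is a point, which we omit, and $Y$ is $1\rightarrow 2$. The element $((0\,1),1)$ is killed by $\te_0$ and $\te_1$, although its weight is not $\la$. The proof above joins it to the highest weight element by the path
\begin{equation*}
\begin{split}
((0\,1),1)&\xrightarrow{\tf_0}((1\,1),1)\xrightarrow{\tf_1}((1\,1),2)\xrightarrow{\te_0}((0\,1),2)\\
&\xrightarrow{\te_1}((1\,0),2)\xrightarrow{\te_0}((0\,0),2)\xrightarrow{\te_1}((0\,0),1).
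\end{split}
\end{equation*}}
\end{ex}

\section{Compatibility with polynomial representations}\label{polynomial}
We now prove Theorem \ref{compatibility}. Let $\la\in\widetilde P^+$ and $W=V(\la)\otimes K(0)$.

\subsection{}
The map $V_{m,n}(\la)\rightarrow W$, $v\mapsto\pi_\la(v)\otimes 1_0$, is $U_{\mathfrak p}$-linear. So it extends to a $U$-linear map
\begin{equation*}
\Phi:K(\la)\longrightarrow W,\qquad\Phi(1_\la)=v_\la\otimes 1_0.
\end{equation*}
Since $V(0)=\Q(q)$ is the trivial module, comparison on $1_\la$ gives
\begin{equation}\label{factorization}
\pi_\la=({\rm id}\otimes\pi_0)\circ\Phi.
\end{equation}

Let $\sigma$ act on $V(\la)_\mu$ by $(-1)^{|\mu|}$. Put $\tau_0=\sigma t_0$, and $\tau_k=t_k$ for $k\neq 0$. With tensor products of operators taken without signs, $f_k$ acts on $W$ as $f_k\otimes 1+\tau_k\otimes f_k$. We define the odd operators on $W$ by $\tf_0=f_0$ and
\begin{equation}\label{E on W}
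\te_0=D\otimes 1+\tau_0\otimes\te_0,\qquad\text{where }D=(q^{-1}-q)t_0e_0.
\end{equation}
Note that $D=(1-q^2)\te_0$ on $V(\la)$.

\begin{lem}\label{Phi commutes}
$\Phi$ commutes with $\te_k$ and $\tf_k$ for all $k\in I$.
\end{lem}
\pf As $\Phi$ is $U$-linear, only $\te_0$ needs an argument. Put $\gamma_k=(-1)^{\delta_{k0}}q^{-(\alpha_0|\alpha_k)}$. By \eqref{Leibniz}, on every Kac module we have
\begin{equation}\label{boson}
\te_0f_k-\gamma_kf_k\te_0=\delta_{k0}\qquad(k\in I).
\end{equation}
On $V(\la)$ the relations of $U$ give
\begin{equation*}
Df_k-\gamma_kf_kD=\delta_{k0}(1-t_0^2),\qquad
D\tau_k=\gamma_k\tau_kD,\qquad
\tau_0f_k=\gamma_kf_k\tau_0.
\end{equation*}
When we expand the left side of \eqref{boson} on $W$, the last two identities cancel the mixed terms. What remains is
\begin{equation*}
\delta_{k0}(1-t_0^2)\otimes 1+\tau_0\tau_k\otimes\delta_{k0}=\delta_{k0}.
\end{equation*}
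So \eqref{boson} holds on $W$ too. Consequently the subspace of $K(\la)$ on which $\te_0\Phi=\Phi\te_0$ is stable under every $f_k$. It contains $1_\la$, where both sides vanish, so it is all of $K(\la)$. \qed

\subsection{}
Put $\sL_W=\sL(\la)\otimes\sL(K(0))$ and $\sB_W=\sB(\la)\otimes\sB(K(0))$. Both $\sL_W$ and $\sB_W\cup\{0\}$ are stable under all $\tx_k$. For $k\neq 0$ this is Theorem \ref{Kashiwara}(2). For $k=0$, note that $\tau_0$ acts on $V(\la)_\mu$ by $\pm q^{\langle h_0,\mu\rangle}$. By Theorem \ref{BKK}, $\tx_0$ therefore preserves $\sL_W$, and modulo $q$ we have
\begin{equation*}
\tx_0(b_1\otimes b_2)=
\begin{cases}
\tx_0b_1\otimes b_2, & \text{if $\langle h_0,{\rm wt}(b_1)\rangle>0$},\\
\pm\,b_1\otimes\tx_0b_2, & \text{if $\langle h_0,{\rm wt}(b_1)\rangle=0$}.
\end{cases}
\end{equation*}

By Theorem \ref{connectedness} and Lemma \ref{Phi commutes}, $\Phi$ maps $\sL(K(\la))$ into $\sL_W$, and its reduction $\ov\Phi$ maps $\sB(K(\la))$ into $\sB_W\cup\{0\}$. Moreover $\ov\Phi$ is injective. Indeed, its kernel is graded, is stable under all words and does not contain $1_\la$, so it is zero by Lemma \ref{rigidity}(2).

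The map $\pi_0$ sends $1_0$ to $1$ and kills $\bff_A1_0$ for $A\neq O$. So \eqref{factorization} gives
\begin{equation*}
\pi_\la(\sL(K(\la)))\subset\sL(\la),\qquad\ov\pi_\la(\sB(K(\la)))\subset\sB(\la)\cup\{0\},
\end{equation*}
and
\begin{equation}\label{on B'}
\ov\Phi(b)=\ov\pi_\la(b)\otimes 1_0\qquad(b\in\sB').
\end{equation}
In particular $\ov\pi_\la$ is injective on $\sB'$.

Next we check that $\ov\pi_\la(\tx_kb)=\tx_k\ov\pi_\la(b)$ for $b\in\sB'$. For every operator except $\te_0$, this holds because $\pi_\la$ is $U$-linear. For $\te_0$, we use $\te_01_0=0$, \eqref{E on W} and \eqref{on B'} to get
\begin{equation*}
\ov\Phi(\te_0b)=\te_0\big(\ov\pi_\la(b)\otimes 1_0\big)=\big(\te_0\ov\pi_\la(b)\big)\otimes 1_0,
\end{equation*}
and then apply ${\rm id}\otimes\pi_0$.

Thus $\ov\pi_\la(\sB')\cup\{0\}$ is stable under all $\tx_k$, and it contains $\pm v_\la$. Since the crystal of $V(\la)$ is connected, $\ov\pi_\la(\sB')=\sB(\la)$. This proves parts (2) and (3) of Theorem \ref{compatibility}, and part (1) follows by Nakayama's lemma. \qed

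\end{document}
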